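\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cf}{{\rm cf}}
\newcommand{\otp}{{\rm otp}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\ran}{{\rm ran}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\bb}{\mathfrak{b}_{\omega_1}}

\title{Polarized relations at singulars, with and without choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garti derived $\binom{\mu}{\aleph_2}\rightarrow\binom{\mu}{\aleph_2}_2$ for some $\mu>\cf(\mu)=\omega_1$ from ${\rm AD}+V=L(\mathbb{R})$, and asked about $\mu=\aleph_{\omega_1}$.
We prove that over ${\rm ZF}+{\rm DC}_{\omega_1}$ this relation, at $\aleph_{\omega_1}$ or at all such $\mu$ together, is equiconsistent with one inaccessible cardinal.
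The lower bound already applies to the relation $\binom{\aleph_{\omega_1}}{\aleph_2}\rightarrow\binom{\aleph_{\omega_1}}{\aleph_1}_2$ of Erd\H{o}s, Hajnal and Rado.
In ZFC we refute the first relation with $\aleph_0$ colors, and we refute it with two colors unless $\mathfrak{b}\leq\aleph_2<\mathfrak{d}$.
\end{abstract}

\maketitle

\section{Introduction}

The polarized relation $\binom{\lambda}{\kappa}\rightarrow\binom{\alpha}{\beta}_\chi$ asserts that each $c:\lambda\times\kappa\rightarrow\chi$ is constant on some rectangle whose sides have order types $\alpha$ and $\beta$.
It is called \emph{strong} when $\alpha=\lambda$ and $\beta=\kappa$.

Problem 15 of Erd\H{o}s, Hajnal and Rado \cite{EHR} includes the question whether $\binom{\aleph_{\omega_1}}{\aleph_2}\rightarrow\binom{\aleph_{\omega_1}}{\aleph_1}_2$.
Garti \cite{G20} showed that this is independent of ZFC.
His negative direction uses a forcing of Prikry \cite{Prikry}, and his positive direction uses a huge cardinal, following Laver \cite{Laver}.
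He also obtained the strong relation $\binom{\mu}{\aleph_2}\rightarrow\binom{\mu}{\aleph_2}_2$ for some $\mu>\cf(\mu)=\omega_1$ under ${\rm AD}+V=L(\mathbb{R})$.
He left open whether $\mu=\aleph_{\omega_1}$ is possible in ZF \cite[Question 4.2]{G20}, and whether ZFC refutes the strong relation.

Our first result gives the exact strength of the choiceless statement.
Over ${\rm ZF}+{\rm DC}_{\omega_1}$, the strong relation at $\aleph_{\omega_1}$, and even at every $\mu>\cf(\mu)=\omega_1$, is equiconsistent with one inaccessible cardinal (Theorem \ref{thmequi}).
It also follows, for all these $\mu$, from AD alone (Theorem \ref{thmad}).
The work lies in the lower bound, which shows as well that large cardinals are necessary for the positive answer to Problem 15 in ZFC (Theorem \ref{thmlower}).

The second problem is taken up in the recent paper \cite{G26}, where the consistency of $\binom{\kappa^{++}}{\kappa^+}\rightarrow\binom{\kappa^{++}}{\kappa^+}_2$ is Question 3.5.
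The results of that paper refute $\binom{\aleph_2}{\aleph_1}\rightarrow\binom{\aleph_2}{\aleph_1}_{\aleph_0}$, and the strong cube relation at $(\aleph_2,\aleph_1,\aleph_0)$, provided that ${\rm NS}_{\omega_1}$ is not saturated.
We refute both in ZFC (Theorem \ref{thmzfc}).

With two colors, the strong relation was known to fail under $2^{\aleph_1}=\aleph_2$ \cite{EHR}, in Prikry's model, and under the generalized Martin's axiom \cite{G20}.
We prove that it fails if $\mathfrak{d}\leq\aleph_2$, if $\mathfrak{b}>\aleph_2$, and in every proper forcing extension of a model of CH (Theorem \ref{thmtwo}).
Thus it contradicts CH and it contradicts Martin's axiom, whatever the value of $2^{\aleph_1}$.
We have not been able to refute it in ZFC alone.

We work in ZFC unless another theory is named.
For functions on $\omega_1$, $f<^*g$ means that $f(\xi)<g(\xi)$ outside a countable set, and similarly for $\leq^*$.
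The least size of a $<^*$-unbounded subset of ${}^{\omega_1}\omega_1$ is $\bb$, so $\bb\geq\aleph_2$.
The usual bounding and dominating numbers are $\mathfrak{b}$ and $\mathfrak{d}$.
Two known facts are used throughout.

\begin{fact}[{\cite[Proposition 2.9]{G20}}]
\label{factproj}
If $\cf(\mu)=\omega_1$ then $\binom{\mu}{\aleph_2}\rightarrow\binom{\mu}{\nu}_\chi$ implies $\binom{\aleph_2}{\aleph_1}\rightarrow\binom{\nu}{\aleph_1}_\chi$.
\end{fact}

To see this, cut $\mu$ into $\omega_1$ bounded intervals and color every point of the $\xi$th interval as $\xi$ is colored.
This works in ZF and for every $\chi$.

\begin{fact}[Moore \cite{Moore}]
\label{factmoore}
There is $o:[\omega_1]^2\rightarrow 2$ such that for all uncountable $Y,Z\subseteq\omega_1$, both colors occur as $o(\eta,\zeta)$ with $\eta\in Y$, $\zeta\in Z$ and $\eta<\zeta$.
The same $o$ has this property in every outer model of ZFC with the same $\omega_1$.
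\end{fact}

Here $o$ is the parity of Moore's oscillation function.
The last sentence holds because that function is computed in an absolute way from a ladder system and a coherent sequence of finite-to-one functions.

\section{Morasses and forks}

This section provides the lower bounds.
Colorings like Prikry's can be constructed in $L$ with the help of a morass, see \cite{Rebholz}.
But they witness $\binom{\aleph_2}{\aleph_1}\nrightarrow\binom{\aleph_0}{\aleph_1}_2$, which is false under ${\rm MA}_{\aleph_1}$.
We need a coloring which works in every extension preserving $\omega_1$ and $\omega_2$.
We obtain one by summing Moore's coloring along a morass.

\begin{definition}
\label{deffork} Forking systems. \newline
A forking system consists of partial functions $z_\alpha$ from $\omega_1$ to $2$, for $\alpha<\omega_2$, and functions $y_\xi:\xi\rightarrow 2$, for $\xi<\omega_1$, such that:
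\begin{enumerate}
\item[$(\aleph)$] For $\alpha<\beta$ there is an ordinal $\iota=\iota(\alpha,\beta)\in\dom(z_\alpha)\cap\dom(z_\beta)$ with $z_\alpha(\iota)\neq z_\beta(\iota)$ and $z_\alpha\rest(\iota,\omega_1)\subseteq z_\beta$.
\item[$(\beth)$] Each set $a(\alpha,\xi)=\{\eta\in\xi\cap\dom(z_\alpha):z_\alpha(\eta)\neq y_\xi(\eta)\}$ is finite.
\end{enumerate}
Its associated coloring $c:\omega_2\times\omega_1\rightarrow 2$ is defined by recursion on $\xi$.
If $a(\alpha,\xi)=\varnothing$ then $c(\alpha,\xi)=0$.
Otherwise, with $\eta=\max a(\alpha,\xi)$,
$$c(\alpha,\xi)=c(\alpha,\eta)+o(\eta,\xi)\pmod 2.$$
\end{definition}

\begin{claim}
\label{clmfork}
The associated coloring witnesses $\binom{\aleph_2}{\aleph_1}\nrightarrow\binom{\aleph_1}{\aleph_1}_2$.
\end{claim}

\begin{proof}
Suppose that $c$ is constant on $A\times B$, where both sides have order type $\omega_1$.
Fix $\beta<\omega_2$ above $A$ and write $\iota_\alpha=\iota(\alpha,\beta)$.
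If $\alpha<\alpha'$ are in $A$ and $\iota_\alpha,\iota_{\alpha'}<\xi$, then both $z_\alpha$ and $z_{\alpha'}$ are contained in $z_\beta$ from $\xi$ on, so $\iota(\alpha,\alpha')<\xi$.
This ordinal belongs to exactly one of the finite sets $a(\alpha,\xi),a(\alpha',\xi)$.
Hence for each $\xi$ only countably many $\alpha\in A$ have $\iota_\alpha<\xi$.
Shrinking $A$, we may assume that $\alpha\mapsto\iota_\alpha$ is strictly increasing and that $c(\alpha,\iota_\alpha)$ has a constant value $e$.
Let $Y=\{\iota_\alpha:\alpha\in A\}$.

Let $\delta<\omega_1$ be a limit point of $Y$, and let $A^\delta=\{\alpha\in A:\iota_\alpha<\delta\}$.
For $\zeta\geq\delta$ the sets $a(\alpha,\zeta)\setminus\delta$ increase with $\alpha\in A^\delta$, and they are contained in the finite set $a(\beta,\zeta)$.
So they reach a final value $a_\delta(\zeta)$.
Pick $\xi_\delta\in B\setminus\delta$.
Starting from $\zeta=\xi_\delta$, replace $\zeta$ by $\max a_\delta(\zeta)$ as long as $a_\delta(\zeta)\neq\varnothing$.
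After finitely many steps we stop at some $\zeta_\delta\geq\delta$.
For all large $\alpha\in A^\delta$, the recursion which computes $c(\alpha,\xi_\delta)$ begins with these steps.

We identify its next step.
Suppose that $\alpha\in A^\delta$ and $\iota_\alpha$ lies above $a(\beta,\zeta_\delta)\cap\delta$.
Then $z_\beta$ agrees with $y_{\zeta_\delta}$ on $[\iota_\alpha,\delta)\cap\dom(z_\beta)$.
So $a(\alpha,\zeta_\delta)$ contains $\iota_\alpha$ and misses $(\iota_\alpha,\delta)$.
Since $a_\delta(\zeta_\delta)=\varnothing$, its maximum is $\iota_\alpha$.
Consequently there are $\lambda_\delta<\delta$ and $e_\delta\in 2$ such that
$$c(\alpha,\xi_\delta)=e+o(\iota_\alpha,\zeta_\delta)+e_\delta\pmod 2$$
whenever $\alpha\in A$ and $\lambda_\delta<\iota_\alpha<\delta$.

By Fodor's lemma, $e_\delta$ and $\lambda_\delta=\lambda$ are constant on a stationary set $S$.
Thus $o(\iota,\zeta_\delta)$ has a single value for $\delta\in S$ and $\iota\in Y\cap(\lambda,\delta)$.
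By recursion on $i<\omega_1$ choose $\iota^i\in Y$ above $\lambda$ and above all $\zeta_{\delta_j}$ with $j<i$, and then $\delta_i\in S$ above $\iota^i$.
Now $\iota^i<\zeta_{\delta_j}$ implies $\iota^i<\delta_j$.
So the sets $\{\iota^i:i<\omega_1\}$ and $\{\zeta_{\delta_j}:j<\omega_1\}$ contradict Fact \ref{factmoore}.
\end{proof}

Recall from Velleman \cite{Velleman} that a neat simplified $(\omega_1,1)$-morass has ordinals $\theta_\xi$ for $\xi\leq\omega_1$, and sets $\mathcal{F}_{\zeta\xi}$ of increasing maps from $\theta_\zeta$ to $\theta_\xi$ for $\zeta<\xi\leq\omega_1$.
We use the following properties.
\begin{enumerate}
\item[$(i)$] $\theta_0=1$, $\theta_{\omega_1}=\omega_2$, and $\theta_\xi$ is countable for $\xi<\omega_1$.
\item[$(ii)$] $\mathcal{F}_{\zeta\eta}=\{f\circ g:f\in\mathcal{F}_{\xi\eta},g\in\mathcal{F}_{\zeta\xi}\}$ for $\zeta<\xi<\eta$.
\item[$(iii)$] $\mathcal{F}_{\xi,\xi+1}=\{{\rm id},f_\xi\}$, where for some $\sigma_\xi<\theta_\xi$ the map $f_\xi$ is the identity below $\sigma_\xi$ and $f_\xi(\sigma_\xi)\geq\theta_\xi$.
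\item[$(iv)$] For limit $\xi\leq\omega_1$, any two points of $\theta_\xi$ lie in the range of a single member of $\bigcup_{\zeta<\xi}\mathcal{F}_{\zeta\xi}$.
\item[$(v)$] For $\zeta<\xi$ and $\tau<\theta_\xi$ there is exactly one $\bar\tau<\theta_\zeta$ such that $f(\bar\tau)=\tau$ for some $f\in\mathcal{F}_{\zeta\xi}$.
\end{enumerate}
By results of Jensen and Velleman, such a morass exists in $L[X]$ whenever $X\subseteq\omega_1^{L[X]}$, see \cite[Chapter VIII]{Devlin} and \cite{Velleman}.

\begin{lemma}
\label{lemmorass}
If there is such a morass then there is a forking system.
\end{lemma}

\begin{proof}
For $\alpha<\omega_2$ let $\alpha_\xi<\theta_\xi$ be its preimage given by $(v)$.
Put $z_\alpha(\xi)=0$ if $\sigma_\xi\leq\alpha_{\xi+1}<\theta_\xi$, put $z_\alpha(\xi)=1$ if $\alpha_{\xi+1}\geq\theta_\xi$, and leave $z_\alpha(\xi)$ undefined otherwise.

Given $\alpha<\beta$, consider the least $\xi$ such that both lie in the range of one member of $\mathcal{F}_{\xi\omega_1}$.
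By $(i),(ii)$ and $(iv)$ it exists and is a successor $\iota+1$.
The points $\alpha_{\iota+1}<\beta_{\iota+1}$ belong to $\theta_\iota\cup\ran(f_\iota)$, and neither of these two sets contains both.
Hence $\beta_{\iota+1}\geq\theta_\iota$ and $\alpha_{\iota+1}\notin\ran(f_\iota)$, that is, $z_\beta(\iota)=1$ and $z_\alpha(\iota)=0$.
If $\xi>\iota$, then by $(ii)$ the points $\alpha_{\xi+1}<\beta_{\xi+1}$ are both in $\theta_\xi$ or both in $\ran(f_\xi)$.
In either case, if $z_\alpha(\xi)$ is defined then $z_\beta(\xi)=z_\alpha(\xi)$.
This proves $(\aleph)$.

We construct $y_\xi$ by induction, and only the limit case needs an argument.
The function $z_\alpha\rest\xi$ depends only on $\alpha_\xi$, so we can list these functions as $w_n$, $n\in\omega$.
Any two of them are compatible on a final segment of $\xi$.
Indeed, fixing $f\in\mathcal{F}_{\xi\omega_1}$ we can take all the indices $\alpha$ from $\ran(f)$, and $\iota(\alpha,\beta)<\xi$ for $\alpha<\beta$ in $\ran(f)$.
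Choose $\xi_0<\xi_1<\cdots$ cofinal in $\xi$ so that $w_0,\ldots,w_n$ are compatible on $[\xi_n,\xi)$.
Below $\xi_0$ let $y_\xi=y_{\xi_0}$.
On $[\xi_n,\xi_{n+1})$ let $y_\xi$ follow $w_0\cup\cdots\cup w_n$ where this is defined, and $y_{\xi_{n+1}}$ elsewhere.
On that interval $y_\xi$ is a finite modification of $y_{\xi_{n+1}}$.
So $w_n$ disagrees with $y_\xi$ finitely often below $\xi_n$, and never from $\xi_n$ on.
\end{proof}

\begin{theorem}
\label{thmlower}
Suppose that $\binom{\mu}{\aleph_2}\rightarrow\binom{\mu}{\aleph_1}_2$ for some $\mu$ of cofinality $\omega_1$.
\begin{enumerate}
\item[$(\aleph)$] In ZFC, $\omega_2$ is inaccessible in $L$.
\item[$(\beth)$] In ZF, if $\omega_1$ and $\omega_2$ are regular then one of them is inaccessible in $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
If the conclusion fails then there is $X\subseteq\omega_1$ such that $L[X]$ computes $\omega_1$ and $\omega_2$ correctly.
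In both cases $\omega_2$ is a successor cardinal of $L$, and we let $X$ code a bijection from $\omega_1$ onto its predecessor in $L$.
In case $(\aleph)$ we also code an enumeration of each countable ordinal.
In case $(\beth)$, $\omega_1$ is a successor in $L$ as well, and one such enumeration suffices.

In $L[X]$ take a forking system, a function $o$ as in Fact \ref{factmoore}, and the associated coloring $c$.
By Fact \ref{factproj}, $c$ is constant on some $A\times B$ with sides of order type $\omega_1$.
The model $L[X,A,B]$ satisfies ZFC and has the same $\omega_1$ and $\omega_2$.
The system and $o$ retain their properties there, so Claim \ref{clmfork} gives a contradiction inside this model.
\end{proof}

\section{One inaccessible instead of determinacy}

We turn to positive relations.
If a coloring of $\mu\times\kappa$ has few distinct rows, then the implication of Fact \ref{factproj} can be reversed for it.
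This replaces the sequence of measurable cardinals used in \cite{G20}.

\begin{lemma}[ZF]
\label{lemrows}
Let $\mu$ be a cardinal, $\mu>\cf(\mu)=\theta$, and suppose that $\binom{\theta}{\kappa}\rightarrow\binom{\theta}{\kappa}_\chi$.
If $c:\mu\times\kappa\rightarrow\chi$ has fewer than $\mu$ distinct rows $c(\alpha,\cdot)$, then $c$ is constant on a rectangle with sides of order types $\mu$ and $\kappa$.
\end{lemma}

\begin{proof}
Equality of rows divides $\mu$ into $\nu<\mu$ classes, which are well ordered by their least elements.
Their order types are not bounded by any $\gamma<\mu$, for otherwise $\mu$ would inject into $\nu\times\gamma$.
Fix an increasing cofinal sequence $(\mu_i:i<\theta)$ in $\mu$, and let $X_i$ be the first class of order type at least $\mu_i$.
The coloring $(i,\beta)\mapsto c(\min X_i,\beta)$ is constant on some $I\times B$ with $\otp(I)=\theta$ and $\otp(B)=\kappa$.
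Then $(\bigcup_{i\in I}X_i)\times B$ is as required.
\end{proof}

\begin{theorem}
\label{thmequi}
The following theories are equiconsistent:
\begin{enumerate}
\item[$(\aleph)$] ZFC, and there is an inaccessible cardinal.
\item[$(\beth)$] ${\rm ZF}+{\rm DC}_{\omega_1}$, and $\binom{\mu}{\aleph_2}\rightarrow\binom{\mu}{\aleph_2}_{\aleph_0}$ for every cardinal $\mu>\cf(\mu)=\omega_1$.
\item[$(\gimel)$] ${\rm ZF}+{\rm DC}_{\omega_1}$, and $\binom{\aleph_{\omega_1}}{\aleph_2}\rightarrow\binom{\aleph_{\omega_1}}{\aleph_2}_2$.
\item[$(\daleth)$] ZF, $\omega_1$ and $\omega_2$ are regular, and $\binom{\aleph_{\omega_1}}{\aleph_2}\rightarrow\binom{\aleph_{\omega_1}}{\aleph_1}_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly $(\beth)\Rightarrow(\gimel)\Rightarrow(\daleth)$, and $(\daleth)$ implies that $(\aleph)$ holds in $L$ by Theorem \ref{thmlower}.
For the remaining direction we use the familiar analogue of Solovay's model \cite{Solovay} one cardinal higher.

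Let $\kappa$ be inaccessible in $L$, and let $G\subseteq{\rm Col}(\omega_1,{<}\kappa)$ be generic over $L$.
Let $N$ consist of the sets which are hereditarily definable in $L[G]$ from an $\omega_1$-sequence of ordinals.
Then $N$ is closed under $\omega_1$-sequences in $L[G]$, so it satisfies ${\rm ZF}+{\rm DC}_{\omega_1}$, it has $\omega_2=\kappa$, and it includes $L[G\rest\gamma]$ for all $\gamma<\kappa$.
By the $\kappa$-cc and the homogeneity of the collapse, each set of ordinals in $N$ belongs to one of these intermediate models.

In $N$, let $\mu>\cf(\mu)=\omega_1$ be a cardinal and let $c:\mu\times\kappa\rightarrow\omega$.
Since $\kappa$ and $\kappa^+$ remain regular, $\mu>\kappa^+$.
Choose $\gamma<\kappa$ such that $L[G\rest\gamma]$ contains $c$ and a cofinal $\omega_1$-sequence in $\mu$, and work in that model.
There $2^{\aleph_1}<\kappa=\cf(\kappa)$.
So every coloring of $\omega_1\times\kappa$ by natural numbers has $\kappa$ identical columns, which gives $\binom{\omega_1}{\kappa}\rightarrow\binom{\omega_1}{\kappa}_{\aleph_0}$.
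Also, $c$ has at most $2^\kappa=\kappa^+<\mu$ distinct rows.
Lemma \ref{lemrows} supplies the rectangle, and it belongs to $N$.
\end{proof}

The regularity requirement in $(\daleth)$ cannot be dropped.
In the Feferman--L\'evy model over $L$ (see \cite[Chapter 10]{Jech}) we have $\aleph_2=\aleph_{\omega+1}^L$ and $\cf(\aleph_{\omega_1})=\omega$, and each set of ordinals belongs to an intermediate extension of $L$ by a forcing of size less than $\aleph_\omega^L$.
The last paragraph of the proof, with $\omega$ in place of $\omega_1$ and with two colors, gives $\binom{\aleph_{\omega_1}}{\aleph_2}\rightarrow\binom{\aleph_{\omega_1}}{\aleph_2}_2$ in that model.

The determinacy result of \cite{G20} allows $2^{\aleph_0}$ colors.
It too extends to the whole range of $\mu$, and $V=L(\mathbb{R})$ is not needed.

\begin{theorem}[${\rm ZF}+{\rm AD}$]
\label{thmad}
$\binom{\mu}{\aleph_2}\rightarrow\binom{\mu}{\aleph_2}_{2^{\aleph_0}}$ for every cardinal $\mu>\cf(\mu)=\omega_1$.
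\end{theorem}

\begin{proof}
Under AD, $\cf(\aleph_n)=\omega_2$ for $2\leq n<\omega$ and $\aleph_{\omega+1}$ is measurable, see \cite{Jackson}.
Thus $\mu>\aleph_{\omega+1}$.
There is no $\aleph_{\omega+1}$-sequence of distinct subsets of $\omega_2\times\omega$, since by the completeness of the measure almost all of its terms would be equal.
So each $c:\mu\times\omega_2\rightarrow{}^\omega 2$ has fewer than $\mu$ distinct rows.
Finally, $\binom{\aleph_1}{\aleph_2}\rightarrow\binom{\aleph_1}{\aleph_2}_{2^{\aleph_0}}$ holds under AD by \cite[Theorem 4.1]{G20}, and Lemma \ref{lemrows} applies.
\end{proof}

\section{Clubs and cubes}

We return to ZFC, and distinguish two cases according to the value of $\bb$.
The use of an unbounded family of clubs for splitting subsets of $\omega_1$ is related to the inequality $\mathfrak{s}_\kappa\leq\mathfrak{b}_\kappa$ of Raghavan and Shelah \cite{RS}.

\begin{claim}
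\label{clmsmallb}
If $\bb=\aleph_2$ then $\binom{\aleph_2}{\aleph_1}\nrightarrow\binom{\aleph_2}{\aleph_1}_2$.
\end{claim}

\begin{proof}
Let $(f_\alpha:\alpha<\omega_2)$ be $<^*$-increasing and unbounded in ${}^{\omega_1}\omega_1$.
The set $C_\alpha=\{\gamma<\omega_1:f_\alpha[\gamma]\subseteq\gamma\}$ is a club containing $0$.
Put $h_\alpha(\xi)=\max(C_\alpha\cap(\xi+1))$ and $n_\alpha(\xi)=\min(C_\alpha\setminus(\xi+1))$.
Define $c(\alpha,\xi)=o(h_\alpha(\xi),\xi)$ if $\xi\notin C_\alpha$, and $c(\alpha,\xi)=0$ otherwise.

Let $A\in[\omega_2]^{\aleph_2}$ and $B\in[\omega_1]^{\aleph_1}$.
For $\gamma<\omega_1$ put
$$H(\gamma)=\sup\{n_\alpha(\gamma):\alpha\in A,\ \gamma\in C_\alpha\},$$
and let $Y=\{\gamma:H(\gamma)=\omega_1\}$.
Suppose that $Y\subseteq\gamma_0<\omega_1$.
Then for $\alpha\in A$ and $\xi\geq n_\alpha(\gamma_0)$,
$$f_\alpha(\xi)<n_\alpha(\xi)=n_\alpha(h_\alpha(\xi))\leq\sup\{H(\gamma):\gamma_0\leq\gamma\leq\xi\}<\omega_1.$$
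This bounds a cofinal part of our sequence, which is impossible.
So $Y$ is uncountable.

Given $i\in 2$, choose $\gamma\in Y$ and $\xi\in B$ with $\gamma<\xi$ and $o(\gamma,\xi)=i$.
Then choose $\alpha\in A$ with $\gamma\in C_\alpha$ and $n_\alpha(\gamma)>\xi$.
We get $h_\alpha(\xi)=\gamma$ and $c(\alpha,\xi)=i$.
\end{proof}

\begin{theorem}
\label{thmzfc}
The following hold in ZFC.
\begin{enumerate}
\item[$(\aleph)$] $\binom{\mu}{\aleph_2}\nrightarrow\binom{\mu}{\aleph_2}_{\aleph_0}$ whenever $\cf(\mu)=\omega_1$, including $\mu=\aleph_1$.
\item[$(\beth)$] $\left(\begin{smallmatrix}\aleph_2\\ \aleph_1\\ \aleph_0\end{smallmatrix}\right)\nrightarrow\left(\begin{smallmatrix}\aleph_2\\ \aleph_1\\ \aleph_0\end{smallmatrix}\right)_2$.
That is, some $d:\omega_2\times\omega_1\times\omega\rightarrow 2$ is not constant on any product whose sides have sizes $\aleph_2,\aleph_1,\aleph_0$.
\end{enumerate}
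\end{theorem}

\begin{proof}
If $\bb=\aleph_2$ then both parts follow from Claim \ref{clmsmallb} and Fact \ref{factproj}.
Otherwise, take a $<^*$-increasing $\omega_2$-sequence in ${}^{\omega_1}\omega_1$ and an upper bound $f$ for it.
Using an injection of $f(\xi)$ into $\omega$ for each $\xi$, we get functions $k_\alpha:\omega_1\rightarrow\omega$, $\alpha<\omega_2$, any two of which agree only countably often.
So for every infinite $A\subseteq\omega_2$ and uncountable $B\subseteq\omega_1$ there is $\xi\in B$ such that $\{k_\alpha(\xi):\alpha\in A\}$ is infinite.
With Fact \ref{factproj} this gives $(\aleph)$.

For $(\beth)$ we follow \cite[Lemma 2.1]{G26}, and let $d(\alpha,\xi,n)=0$ iff $k_\alpha(\xi)\leq n$.
Given $A\times B\times C$, take $\xi\in B$ as above.
Fixing $\alpha\in A$ and increasing $n\in C$ yields the color $0$.
Fixing $n\in C$ and varying $\alpha\in A$ yields the color $1$.
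\end{proof}

In particular $\aleph_1$ carries no wondrous ideal in the sense of \cite{G26}, since such an ideal implies $\binom{\aleph_2}{\aleph_1}\rightarrow\binom{\aleph_2}{\aleph_1}_{\aleph_0}$ by \cite[Theorem 3.2]{G26}.

\section{Walks and records}

It remains to consider two colors when $\bb>\aleph_2$.
We use a variant of Todor\v{c}evi\'c's walks \cite{Tod}, in which the steps are dictated by a function instead of a target ordinal.

For $0<\zeta<\omega_1$ fix a sequence $(\zeta[n]:n\in\omega)$, which is increasing and cofinal in $\zeta$ if $\zeta$ is a limit, and constantly $\zeta-1$ otherwise.
For every $\zeta<\omega_1$ fix finite sets $F_0(\zeta)\subseteq F_1(\zeta)\subseteq\cdots$ with union $\zeta+1$, such that $\zeta\in F_0(\zeta)$.

\begin{definition}
\label{defrecords} Records and routes. \newline
Let $u:\omega_1\rightarrow\omega$.
\begin{enumerate}
\item[$(\aleph)$] The $u$-walk from $\xi$ has nodes $\xi_0=\xi$ and $\xi_{i+1}=\xi_i[u(\xi_i)]$, and it ends at $0$.
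\item[$(\beth)$] Let $s_u(\zeta)=\max\{u(\eta):\eta\in F_{u(\zeta)}(\zeta)\}$.
The node $\xi_i$ is a \emph{record} if $u(\xi_i)\geq s_u(\xi_j)$ for all $j<i$.
The number of records is denoted by $R(u,\xi)$.
\item[$(\gimel)$] Suppose that this walk passes through $\delta<\xi$, and let $E$ be the union of the sets $F_{u(\zeta)}(\zeta)$ over its nodes $\zeta>\delta$.
The finite function $u\rest(E\setminus\{\delta\})$ is called a \emph{route} from $\xi$ to $\delta$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lemroute}
For every route $p$ from $\xi$ to $\delta$ there is a number $r(p)$ with the following property.
If $p\subseteq u$ and $u(\delta)>\max\ran(p)$, then $\delta$ is a record of the $u$-walk from $\xi$, there are exactly $r(p)$ records above $\delta$, and $R(u,\xi)=r(p)+R(u,\delta)$.
\end{lemma}

\begin{proof}
The route determines the walk down to $\delta$, and $u(\zeta)=p(\zeta)<u(\delta)$ at each node $\zeta>\delta$.
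If $\delta\in F_{p(\zeta)}(\zeta)$ then $s_u(\zeta)=u(\delta)$.
Otherwise $s_u(\zeta)$ is determined by $p$ and is less than $u(\delta)$.
So $p$ determines which nodes above $\delta$ are records.
Moreover, $s_u(\zeta)\leq u(\delta)\leq s_u(\delta)$ for all these nodes.
Hence $\delta$ is a record, and a node below $\delta$ is a record iff it is a record of the $u$-walk from $\delta$.
\end{proof}

Suppose that functions $u_\alpha:\omega_1\rightarrow\omega$ are given for $\alpha<\omega_2$.
For $A\subseteq\omega_2$ and a finite partial function $\sigma$ from $\omega_1$ to $\omega$, write $A_\sigma=\{\alpha\in A:\sigma\subseteq u_\alpha\}$.
Call $A\neq\varnothing$ \emph{reduced} if every nonempty $A_\sigma$ has size $\aleph_2$.
There are only $\aleph_1$ such $\sigma$, so every set of size $\aleph_2$ has a reduced subset: remove all the sets $A_\sigma$ of size at most $\aleph_1$.

\begin{definition}
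\label{defguide} Guides. \newline
The sequence $(u_\alpha:\alpha<\omega_2)$ is a guide if for every reduced $A$ there are a stationary set $S\subseteq\omega_1$ of limit ordinals and functions $v_\delta:(\delta,\omega_1)\rightarrow\omega$, for $\delta\in S$, such that:
\begin{enumerate}
\item[$(a)$] $\zeta[v_\delta(\zeta)]\geq\delta$ for all $\zeta>\delta$.
\item[$(b)$] If $\dom(\sigma)\subseteq\delta$, $A_\sigma\neq\varnothing$, $E\subseteq(\delta,\omega_1)$ is finite and $k\in\omega$, then some $\alpha\in A_\sigma$ satisfies $u_\alpha\rest E=v_\delta\rest E$ and $u_\alpha(\delta)>k$.
\item[$(c)$] If $\delta'\in S$ is a limit point of $S$ and $\zeta>\delta'$, then $v_\delta(\zeta)=v_{\delta'}(\zeta)$ for all sufficiently large $\delta\in S\cap\delta'$.
\end{enumerate}
\end{definition}

\begin{claim}
\label{clmguide}
If there is a guide then $\binom{\aleph_2}{\aleph_1}\nrightarrow\binom{\aleph_2}{\aleph_1}_2$.
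\end{claim}

\begin{proof}
Color $(\alpha,\xi)$ by the parity of $R(u_\alpha,\xi)$.
Let $A$ be reduced, let $B\subseteq\omega_1$ be uncountable, and fix $S$ and the functions $v_\delta$ for $A$.
We shall find two routes from points of $B$ to the same ordinal, one of which has exactly one more record than the other.

For $\delta\in S$ and $\xi>\delta$, the walk from $\xi$ dictated by $v_\delta$ arrives at $\delta$, by $(a)$.
Let $E(\delta,\xi)$ be the union of the sets $F_{v_\delta(\zeta)}(\zeta)$ over its nodes $\zeta>\delta$.
Each $\tau:E(\delta,\xi)\cap\delta\rightarrow\omega$ gives a route from $\xi$ to $\delta$, namely
$$p(\delta,\xi,\tau)=\tau\cup v_\delta\rest\bigl(E(\delta,\xi)\setminus(\delta+1)\bigr).$$
For every $\delta\in S$ choose $\xi_\delta\in B$ above $\delta$, and $\sigma_\delta:E(\delta,\xi_\delta)\cap\delta\rightarrow\omega$ with $A_{\sigma_\delta}\neq\varnothing$.
Let $p_\delta=p(\delta,\xi_\delta,\sigma_\delta)$.
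By Fodor's lemma, $\sigma_\delta=\sigma$ and $r(p_\delta)=r$ are constant on a stationary $S'\subseteq S$.
Let $\lambda=\min S'$.
By $(b)$ at $\lambda$, the set $\{u_\alpha(\lambda):\alpha\in A_\sigma\}$ is infinite.

Fix a limit point $\delta'\in S'$ of $S'$ and put $\xi=\xi_{\delta'}$.
By $(a)$, the number $v_\delta(\delta')$ tends to infinity as $\delta$ tends to $\delta'$.
Using also $(c)$, choose $\delta\in S'\cap(\lambda,\delta')$ such that $v_\delta$ agrees with $p_{\delta'}$ on $\dom(p_{\delta'})\setminus\delta'$, and such that $m=v_\delta(\delta')$ satisfies
$$m>\max\ran(p_{\delta'})\quad\text{and}\quad\lambda\in F_m(\delta').$$
The walk from $\xi$ dictated by $v_\delta$ follows $p_{\delta'}$ down to $\delta'$.
Hence $E=E(\delta,\xi)$ includes $E(\delta',\xi)\cup\{\lambda,\delta'\}$.
Choose $\alpha_0\in A_\sigma$ with $u_{\alpha_0}(\lambda)>v_\delta(\zeta)$ for all $\zeta\in E\setminus(\delta+1)$.
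Let $\tau=u_{\alpha_0}\rest(E\cap\delta)$ and $q=p(\delta,\xi,\tau)$.
Note that $\sigma\subseteq\tau$ and $p_{\delta'}\subseteq q$.

By $(b)$ there is $\alpha\in A_\tau$ such that $u=u_\alpha$ extends both $q$ and $p_\delta$, and $u(\delta)$ exceeds all their values.
Lemma \ref{lemroute}, applied to $p_{\delta'}$, shows that the $u$-walk from $\xi$ has $r$ records above $\delta'$ and a record at $\delta'$.
No node $\zeta\in(\delta,\delta')$ is a record, because
$$u(\zeta)=v_\delta(\zeta)<u(\lambda)\leq s_u(\delta').$$
Thus $r(q)=r+1$.
Applying the lemma to $q$ and to $p_\delta$ we obtain
$$R(u,\xi)=r+1+R(u,\delta)=R(u,\xi_\delta)+1.$$
So $(\alpha,\xi)$ and $(\alpha,\xi_\delta)$ are points of $A\times B$ with different colors.
\end{proof}

We give two constructions of guides.
The first starts from a tower whose countable restrictions are bounded.

\begin{lemma}
\label{lemtower}
Assume that $\bb>\aleph_2$, and that $\mathfrak{d}\leq\aleph_2$ or $\mathfrak{b}>\aleph_2$.
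Then there are $g_\alpha:\omega_1\rightarrow\omega$ for $\alpha<\omega_2$, and $y_\zeta:\zeta\rightarrow\omega$ for $\zeta<\omega_1$, such that:
\begin{enumerate}
\item[$(\aleph)$] $(g_\alpha:\alpha<\omega_2)$ is $\leq^*$-increasing and has no $\leq^*$-bound in ${}^{\omega_1}\omega$.
\item[$(\beth)$] For each $\alpha$, the set $a(\alpha,\zeta)=\{\eta<\zeta:g_\alpha(\eta)>y_\zeta(\eta)\}$ is finite for all but countably many $\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(f_\alpha:\alpha<\omega_2)$ be any $<^*$-increasing sequence in ${}^{\omega_1}\omega_1$.
It has $<^*$-upper bounds, and $<^*$ is well founded, so there is a minimal one, say $f$.
We may assume that $f$ is nowhere zero.
Let $g_\alpha(\eta)$ be the least $n$ with $f_\alpha(\eta)\leq f(\eta)[n]$ if $f_\alpha(\eta)<f(\eta)$, and $0$ otherwise.
These functions are $\leq^*$-increasing.
If $g$ bounded them, then $f'(\eta)=f(\eta)[g(\eta)]$ would satisfy $f_\alpha<^*f_{\alpha+1}\leq^*f'<^*f$ for all $\alpha$, against minimality.
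This proves $(\aleph)$.
If $\mathfrak{b}>\aleph_2$ then $(\beth)$ is immediate.

If $\mathfrak{d}\leq\aleph_2$ we choose the $f_\alpha$ more carefully.
By a box we mean a product $\prod_{\eta<\zeta}K_\eta$, where $\zeta<\omega_1$ and each $K_\eta\subseteq\omega_1$ is finite.
For countable $\zeta$ and $\gamma$, at most $\mathfrak{d}$ boxes are needed to cover ${}^\zeta\gamma$.
So some list of $\omega_2$ boxes covers ${}^{<\omega_1}\omega_1$.
Since $\bb>\aleph_2$, there is a $<^*$-increasing sequence of length $\omega_3$.
For each of its members, a proper initial part of the list covers all its countable initial segments.
The same initial part serves $\aleph_3$ members, and we let the $f_\alpha$ be the first $\omega_2$ of these.

Now $g_\alpha(\eta)$ depends only on $\eta$ and $f_\alpha(\eta)$.
So for each $\zeta$ our $\aleph_1$ boxes yield functions $y_{\zeta,i}:\zeta\rightarrow\omega$, $i<\omega_1$, such that every $g_\alpha\rest\zeta$ is pointwise bounded by one of them, say by $y_{\zeta,j_\alpha(\zeta)}$.
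Take $j\in{}^{\omega_1}\omega_1$ with $j_\alpha<^*j$ for all $\alpha$.
Let $y_\zeta$ dominate, modulo finite sets, the countably many functions $y_{\zeta,i}$ with $i<j(\zeta)$.
\end{proof}

In the next two proofs, a \emph{chain} is a continuous sequence $(N_i:i<\omega_1)$ of countable elementary submodels of a large $H(\vartheta)$, with $N_i\in N_{i+1}$, such that $N_0$ contains all the objects fixed so far.

\begin{claim}
\label{clmtower}
Under the assumptions of Lemma \ref{lemtower} there is a guide.
\end{claim}

\begin{proof}
Let $u_\alpha(\zeta)$ be the least $n$ with $a(\alpha,\zeta)\subseteq\zeta[n]+1$, and let it be $0$ if there is no such $n$ or if $\zeta=0$.
Given a reduced $A$, fix a chain and an ordinal $\beta<\omega_2$ above $\bigcup_iN_i\cap\omega_2$.
There is a club $S$ of limit ordinals $\delta$ such that $N_\delta\cap\omega_1=\delta$, the set $a(\beta,\zeta)$ is finite for all $\zeta\geq\delta$, and $g_\alpha\leq g_\beta$ on $[\delta,\omega_1)$ for all $\alpha\in N_\delta\cap\omega_2$.

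Let $\delta\in S$.
By elementarity, for $\alpha<\alpha'$ in $N_\delta\cap\omega_2$ we have $g_\alpha\leq g_{\alpha'}$ on $[\delta,\omega_1)$, and $a(\alpha,\zeta)$ is finite for all $\zeta\geq\delta$.
So for $\zeta>\delta$ the sets $a(\alpha,\zeta)\setminus\delta$ increase with $\alpha\in N_\delta\cap\omega_2$ inside $a(\beta,\zeta)$, and they reach a final value $a_\delta(\zeta)$.
Let $v_\delta(\zeta)$ be the least $n$ with $\zeta[n]\geq\max(a_\delta(\zeta)\cup\{\delta\})$.
Requirement $(a)$ is clear.
Requirement $(c)$ holds because, for large $\delta\in S\cap\delta'$, we have $a_\delta(\zeta)\setminus\delta'=a_{\delta'}(\zeta)$ and no $\zeta[n]$ lies in $[\delta,\delta')$.

For $(b)$, choose $\gamma\in N_\delta\cap\omega_2$ at which the final value has been reached for every $\zeta\in E$.
Choose $\nu<\delta$ above $\delta[k]$ and above the finitely many ordinals $\zeta[n]<\delta$ with $\zeta\in E$.
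The set $A_\sigma\setminus\gamma$ belongs to $N_\delta$ and is cofinal in $\omega_2$.
As the tower is unbounded, there is $\eta>\nu$ for which $\{g_\alpha(\eta):\alpha\in A_\sigma\setminus\gamma\}$ is infinite.
By elementarity we can take $\eta<\delta$, and then find $\alpha\in N_\delta\cap(A_\sigma\setminus\gamma)$ with $\eta\in a(\alpha,\zeta)$ for all $\zeta\in E\cup\{\delta\}$.
Since $\eta>\delta[k]$, we get $u_\alpha(\delta)>k$.
For $\zeta\in E$, the inequality $\zeta[n]\geq\eta$ is equivalent to $\zeta[n]\geq\delta$, so $u_\alpha(\zeta)=v_\delta(\zeta)$.
\end{proof}

In the second construction each ordinal adopts the first guess which fits its own past.
This device comes from the prediction strategy of Hardin and Taylor \cite{HT}.

\begin{claim}
\label{clminner}
Assume that $\bb>\aleph_2$, and that $W$ is an inner model of ${\rm ZFC}+{\rm CH}$ such that $\omega_1^W=\omega_1$ and $W\cap[\omega_2]^{\aleph_0}$ is stationary.
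Then there is a guide.
\end{claim}

\begin{proof}
For $\alpha<\omega_2$, write $\alpha+1$ as a continuous increasing union of countable sets $x^\alpha_\xi$, $\xi<\omega_1$, each containing $\alpha$.
For $\alpha<\beta$, the equality
\begin{equation}
\label{eqcoh}
x^\alpha_\xi=x^\beta_\xi\cap(\alpha+1)
\end{equation}
holds for club many $\xi$.
Since $\bb>\aleph_2$, one club $D$ is contained in all these clubs modulo countable sets.
For the same reason there is $t:\omega_1\rightarrow\omega_1$ which $<^*$-bounds all the functions $\xi\mapsto\otp(x^\alpha_\xi)$.
Club many $x\in[\omega_2]^{\aleph_0}$ satisfy $x\cap(\alpha+1)=x^\alpha_{x\cap\omega_1}$.
Hence
$$S_\alpha=\{\xi\in D:x^\alpha_\xi\in W\text{ and }\otp(x^\alpha_\xi)\leq t(\xi)\}$$
is stationary.
For $\lambda<\xi$ let $\pi(\alpha,\lambda,\xi)=\{\otp(x^\alpha_\xi\cap\eta):\eta\in x^\alpha_\lambda\}$.

A \emph{guess} is a triple $w=(\lambda,\xi,P)$, where $\lambda<\xi$ are in $D$ and $P\in W$ is a subset of $\omega_1$ with $\otp(P)\leq t(\lambda)$.
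We say that $\alpha$ \emph{obeys} $w$ if $\pi(\alpha,\lambda,\xi)\subseteq P$.
If $\lambda<\xi$ are in $S_\alpha$, then $(\lambda,\xi,\pi(\alpha,\lambda,\xi))$ is a guess which $\alpha$ obeys.
By CH in $W$ we can list the guesses in order type $\omega_1$.
Choose $j_\alpha(\zeta)<\omega_1$ so that for each $\lambda\in S_\alpha\cap\zeta$, $\alpha$ obeys a guess $(\lambda,\xi,P)$ with $\xi\geq\zeta$ and with index below $j_\alpha(\zeta)$.
Let $j$ be a $<^*$-bound for the functions $j_\alpha$.
Let $Y_\zeta$ be the countable set of guesses with $\lambda<\zeta\leq\xi$ and with index below $j(\zeta)$.
Fix an injection $n_\zeta:Y_\zeta\rightarrow\omega$ such that $\zeta[n_\zeta(w)]\geq\lambda$ for every $w=(\lambda,\xi,P)\in Y_\zeta$.
Define $u_\alpha(\zeta)$ as the least $n_\zeta(w)$ such that $\alpha$ obeys $w\in Y_\zeta$, and as $0$ if there is no such $w$.

Given a reduced $A$, fix a chain and let $\beta$ be the ordinal $\bigcup_iN_i\cap\omega_2$.
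Write $I_\delta=N_\delta\cap\omega_2$.
Let $S$ consist of those $\delta\in S_\beta$ such that $N_\delta\cap\omega_1=\delta$, $j_\beta<j$ on $[\delta,\omega_1)$, and \eqref{eqcoh} holds for all $\alpha\in I_\delta$ and $\xi\in D\setminus\delta$.
Then $S$ is stationary.
For $\delta\in S$ and a guess $w=(\lambda,\xi,P)$ with $\xi\geq\delta$, equation \eqref{eqcoh} has two consequences.
\begin{enumerate}
\item[$(i)$] If $\lambda<\delta$ then the set of $\alpha\in I_\delta$ which obey $w$ has order type at most $t(\lambda)<\delta$.
Indeed, $\alpha\mapsto\otp(x^\beta_\xi\cap\alpha)$ maps it into $P$ in a strictly increasing way.
\item[$(ii)$] If $\lambda\geq\delta$ then the members of $I_\delta\cup\{\beta\}$ which obey $w$ form an initial segment of this set.
Indeed, $\pi(\alpha,\lambda,\xi)$ increases with $\alpha$ there.
\end{enumerate}
Call $w$ \emph{$\delta$-correct} if $\lambda\geq\delta$ and every $\alpha\in I_\delta$ obeys it.
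For $\zeta>\delta$, the ordinal $\beta$ obeys a member of $Y_\zeta$ with $\lambda=\delta$, and this guess is $\delta$-correct by $(ii)$.
Let $v_\delta(\zeta)$ be the least $n_\zeta(w)$ for a $\delta$-correct $w\in Y_\zeta$.

Requirement $(a)$ follows from the choice of $n_\zeta$.
For $(c)$, a $\delta'$-correct guess is $\delta$-correct for all $\delta\in S\cap\delta'$, while any other guess fails to be $\delta$-correct for all large $\delta\in S\cap\delta'$.
Only finitely many guesses have $n_\zeta(w)<v_{\delta'}(\zeta)$, so $(c)$ follows.

For $(b)$, consider the guesses $w\in Y_\zeta$ with $\zeta\in E$ and $n_\zeta(w)<v_\delta(\zeta)$, together with the guesses $w\in Y_\delta$ with $n_\delta(w)\leq k$.
There are finitely many, and none is $\delta$-correct.
By $(i)$ and $(ii)$, each of them is obeyed in $I_\delta$ only on a bounded set or on a set of order type less than $\delta$.
On the other hand, for every $\gamma\in I_\delta$ the first $\delta$ elements of $A_\sigma\setminus\gamma$ belong to $I_\delta$.
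As $\delta$ is indecomposable, some $\alpha\in A_\sigma\cap I_\delta$ obeys none of these guesses.
Then $u_\alpha\rest E=v_\delta\rest E$.
By elementarity $S_\alpha\cap\delta\neq\varnothing$ and $j_\alpha(\delta)<j(\delta)$, so $\alpha$ does obey a member of $Y_\delta$.
Therefore $u_\alpha(\delta)>k$.
\end{proof}

\begin{theorem}
\label{thmtwo}
Each of the following implies that $\binom{\mu}{\aleph_2}\nrightarrow\binom{\mu}{\aleph_2}_2$ whenever $\cf(\mu)=\omega_1$, including $\mu=\aleph_1$ and $\mu=\aleph_{\omega_1}$:
\begin{enumerate}
\item[$(\aleph)$] $\bb=\aleph_2$.
\item[$(\beth)$] $\mathfrak{d}\leq\aleph_2$ or $\mathfrak{b}>\aleph_2$.
In particular, any one of $2^{\aleph_0}\leq\aleph_2$, $\mathfrak{b}=\mathfrak{d}$ and Martin's axiom suffices.
\item[$(\gimel)$] The universe is a proper forcing extension of a model of CH.
\item[$(\daleth)$] Some inner model of ${\rm ZFC}+{\rm CH}$ computes $\omega_1$ and $\omega_2$ correctly.
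\end{enumerate}
\end{theorem}

\begin{proof}
By Fact \ref{factproj} it is enough to treat $\mu=\aleph_1$.
Claim \ref{clmsmallb} gives $(\aleph)$, so we may assume that $\bb>\aleph_2$.
By Claim \ref{clmguide} we only need a guide.
In case $(\beth)$ it is provided by Claim \ref{clmtower}.

In the other two cases we apply Claim \ref{clminner} to the given model $W$ of CH.
In case $(\gimel)$, the set $W\cap[\omega_2]^{\aleph_0}$ is stationary by properness.
In case $(\daleth)$, given $h:[\omega_2]^{<\omega}\rightarrow\omega_2$, take $\beta\in[\omega_1,\omega_2)$ closed under $h$ and a bijection $e:\omega_1\rightarrow\beta$ in $W$.
Then $e[\xi]\in W$ is closed under $h$ for club many $\xi$, so $W\cap[\omega_2]^{\aleph_0}$ is again stationary.
\end{proof}

A model of ZFC in which the strong relation holds must therefore satisfy $\mathfrak{b}\leq\aleph_2<\min\{\mathfrak{d},\bb\}$.
It cannot be reached from a model of CH by proper forcing, nor by any forcing which preserves $\aleph_1$ and $\aleph_2$.
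A positive answer to the following would show that there is no such model.

\begin{question}
Does $\bb>\aleph_2$ imply that there is a guide?
\end{question}

\end{document}
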